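\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\bO}{\partial\Omega}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp bounds for merging impedance-to-impedance operators]{Sharp frequency bounds for the merge of impedance-to-impedance operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal growth in the frequency $k$ of the operator that merges the impedance-to-impedance operators of two adjacent squares in fast direct solvers for $\Delta+k^2V$. For a non-trapping potential of H\"older regularity $0<s\le 2$, its norm is $O(k^{2/(2+s)})$, and this rate is attained for every $s$. The rate is therefore $k^{1/2}$ for smooth potentials and $k^{2/3}$ for $C^1$ potentials. This replaces the bound $k^{3+\delta}$ of Beck, Canzani and Marzuola, and removes their hypothesis that $V$ be almost symmetric across the interface. The map from outer boundary data to interface data obeys the square root of the same bound, which is again sharp. For trapping potentials, and in the presence of obstacles, the estimates hold with an additional factor given by the norm of the solution operator.
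\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article determines how fast the merge operator of the hierarchical Poincar\'e--Steklov method can grow with the frequency. The method is a direct solver for the Helmholtz equation in a variable medium. In the version of Gillman, Barnett and Martinsson \cite{GBM}, a rectangle is cut into a tree of boxes, each box is represented by its impedance-to-impedance (ItI) operator, and neighboring boxes are merged in pairs. As in classical domain decomposition \cite{BD}, the use of impedance data keeps every local problem well posed. What remains to be controlled is the merge, which inverts an operator $I-R_1R_2$ on the common side of two boxes.

Beck, Canzani and Marzuola \cite{BCM} proved that $I-R_1R_2$ is invertible for non-trapping $C^1$ potentials. They bounded the inverse by $C_\delta(1+k)^{3(1+\delta)}$, provided that the potential agrees with its mirror image across the interface up to an error $\epsilon_\delta(1+k)^{-3(1+\delta)}$. For a fixed potential and $k\to\infty$, this hypothesis forces exact symmetry. They also showed that no power below $\frac12$ is possible. We know of no later improvement of either bound. Related work treats other operators. Lafontaine and Spence \cite{LS} give sharp bounds for the constant coefficient ItI maps of overlapping Schwarz methods, and Claeys \cite{Cl} bounds an interface formulation with non-local impedances in terms of an inf-sup constant.

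We remove the symmetry hypothesis and close the gap between the two powers. The answer depends on the regularity of the potential. The power $\frac12$ is correct for $C^{1,1}$ potentials, but in the class considered in \cite{BCM} the correct power is $\frac23$.

\subsection{The setting and the main theorems}

We write $\x=(x,y)$ and translate the geometry of \cite{BCM} so that the interface lies on $x=0$:
\[
\Omega=(-1,1)\times(0,1),\quad S_1=(-1,0)\times(0,1),\quad S_2=(0,1)\times(0,1),\quad A=\{0\}\times(0,1).
\]
Let $k>0$, let $P=\Delta+k^2V$, and let $\nu$ denote outward unit normals. The $L^2$ norms on $\Omega$, $A$ and $\bO$ are written $\norm{\cdot}$, $\norm{\cdot}_A$ and $\norm{\cdot}_{\bO}$. We put $\Cs^s=C^{0,s}$ for $0<s\le1$ and $\Cs^s=C^{1,s-1}$ for $1<s\le 2$. In particular $\Cs^1$ is the Lipschitz class, which contains $C^1$.

\begin{assum}[Regularity]\label{as:reg}
For some $0<s\le2$ and $c_0>0$, we have $V\in\Cs^s(\overline\Omega)$ and $V\ge c_0$.
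\end{assum}

\begin{assum}[Non-trapping]\label{as:nt}
We have $V\in W^{1,1}(\Omega)$, and there are $\x_0\in\Omega$ and $c_1>0$ with $2V+(\x-\x_0)\cdot\nabla V\ge c_1$ almost everywhere in $\Omega$.
\end{assum}

The standing hypothesis of \cite{BCM} is that $V\in C^1(\overline\Omega)$ and $2V+\x\cdot\nabla V\ge c>0$. Integration along rays from the origin gives $V\ge c/2$, so Assumption \ref{as:reg} holds with $s=1$. Assumption \ref{as:nt} holds with $\x_0=(0,\epsilon)$ for small $\epsilon>0$.

\begin{defn}\label{def:R}
Given $f\in L^2(A)$ and $h_j\in L^2(\pa S_j\setminus A)$, let $u_j\in H^1(S_j)$ solve
\begin{equation}\label{eq:local}
Pu_j=0\ \text{ in }S_j,\qquad \pa_\nu u_j+iku_j=f\ \text{ on }A,\qquad \pa_\nu u_j+iku_j=h_j\ \text{ on }\pa S_j\setminus A.
\end{equation}
The ItI operators $R_j$ and $Q_j$ are defined by $(\pa_\nu u_j-iku_j)|_A=R_jf+Q_jh_j$.
\end{defn}

The merge operator is $W=(I-R_1R_2)^{-1}$. In the algorithm it occurs through
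\[
Mh=-WQ_1h_1+WR_1Q_2h_2,\qquad h\in L^2(\bO),\quad h_j=h|_{\pa S_j\setminus A},
\]
which recovers the impedance data on $A$ from the impedance data on $\bO$. As in \cite{BCM}, we measure the argument of $W$ in the norm
\[
\norm{g}_{1,k}=\norm{g}_A+k^{-1}\norm{\pa_yg}_A,\qquad g\in H^1(A).
\]
Finally, let $GF$ be the solution of $Pv=F$ in $\Omega$ with $\pa_\nu v+ikv=0$ on $\bO$, and set
\[
K=K(k)=1+k\norm{G}_{L^2(\Omega)\to L^2(\Omega)}.
\]

\begin{thm}\label{thm:main}
Let $V$ satisfy Assumption \ref{as:reg}, and let $k>0$. Then $I-R_1R_2:L^2(A)\to H^1(A)$ is a bijection, and for all $g\in H^1(A)$ and $h\in L^2(\bO)$,
\begin{align}
\norm{Wg}_A&\le C\,K\,(1+k)^{\frac{2}{2+s}}\norm{g}_{1,k},\label{eq:W}\\
\norm{Mh}_A&\le C\,K^{1/2}(1+k)^{\frac1{2+s}}\norm{h}_{\bO}.\label{eq:M}
\end{align}
The constant $C$ depends only on $s$, $c_0$ and $\norm{V}_{\Cs^s}$. If Assumption \ref{as:nt} also holds, then $K$ is bounded uniformly in $k>0$, in terms of $c_1$, $\x_0$ and $\norm{V}_{L^\infty}$.
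\end{thm}

Write $\norm{W}=\sup\norm{Wg}_A/\norm{g}_{1,k}$ and $\norm{M}=\sup\norm{Mh}_A/\norm{h}_{\bO}$. Both powers of $k$ in Theorem \ref{thm:main} are attained at every large frequency.

\begin{thm}\label{thm:sharp}
Let $0<s\le2$ and $V=2-\frac12|x|^s$, or let $s=2$ and $V\equiv1$. Then Assumptions \ref{as:reg} and \ref{as:nt} hold, and there are $c_s,k_s>0$ such that
\[
\norm{W}\ge c_s\,k^{\frac2{2+s}},\qquad \norm{M}\ge c_s\,k^{\frac1{2+s}}\qquad\text{for all }k\ge k_s.
\]
The constants can be chosen independent of $s$ for $1\le s\le2$.
\end{thm}

Under the standing hypothesis of \cite{BCM} alone, Theorem \ref{thm:main} gives $\norm{W}\le C(1+k)^{2/3}$. For $1<s\le2$ the potentials in Theorem \ref{thm:sharp} satisfy that hypothesis with uniform constants, and they are exactly symmetric. Letting $s\downarrow1$ shows that no power below $\frac23$ is valid in \cite[Theorem 1.2]{BCM}. The choice $s=1+1/\log k$ shows that $k^{2/3}$ is the exact worst case there.

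The proof in \cite{BCM} factors $I-R_1R_2$ approximately as $(I-R_1)(I+R_2)$. We instead view $W$ as the solution operator of a transmission problem across $A$, and reduce its norm to a restriction estimate on $A$. The exponents come from the theory of eigenfunction restriction. On a closed manifold, the $L^2$ restriction of a spectral cluster to a hypersurface grows at most like $k^{1/4}$ for smooth metrics \cite{Ta,BGT}. Blair \cite{Bl} proved the bound $k^{1/(2+s)}$ for $\Cs^s$ metrics with $1\le s\le2$, using the smoothing and rescaling method of Smith \cite{Sm}, which we also use. Our extremal potentials are of the type introduced by Smith and Sogge \cite{SS}. For the free Laplacian, restriction estimates were used to bound layer operators in \cite{GS,HT}. The additional work here is to obtain the restriction estimate up to the two points where $A$ meets the impedance boundary, and to pass from it to $W$ with no logarithmic loss.

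\subsection{Consequences for the merge procedure}

Taking $h_2=0$ or $h_1=0$ in \eqref{eq:M} bounds the operators $WQ_1$ and $WR_1Q_2$ used in \cite{GBM}. For non-trapping $V$ their $L^2$ norms are $O((1+k)^{1/3})$ if $V$ is Lipschitz, and $O((1+k)^{1/4})$ if $V\in C^{1,1}$. The bound given in \cite[Section 5.2]{BCM} is $O((1+k)^{3(1+\delta)})$.

To merge two squares of side $r\le1$, one rescales. This replaces $k$ by $rk$ and does not increase the $\Cs^s$ norm of $V$. If $s\ge1$ and $r\norm{\nabla V}_{L^\infty}\le c_0/2$, the rescaled potential satisfies Assumption \ref{as:nt} with $\x_0=(0,\frac12)$ and $c_1=c_0$. For all such squares the two norms are therefore $O((1+rk)^{2/(2+s)})$ and $O((1+rk)^{1/(2+s)})$, even if the medium as a whole is trapping.

\subsection*{Outline of the paper}
Section \ref{sec:red} deduces Theorem \ref{thm:main} from a trace estimate, which is proved in Section \ref{sec:trace}. Section \ref{sec:obs} adds obstacles. In Section \ref{sec:ex} we prove Theorem \ref{thm:sharp} and find the sharp lower bound for $I+R_j$. Appendix \ref{app} contains the wave packet argument used in Section \ref{sec:trace}.

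\section{Reduction of the estimates for $W$ to a trace estimate}\label{sec:red}

We use three standard facts. First, for $\mu\ge0$ the impedance problem for $P-ik\mu$ on $\Omega$ or $S_j$, with $L^2$ data, has a unique $H^1$ solution. Indeed, the problem is Fredholm of index zero. A solution with zero data has zero Cauchy data, by the imaginary part of the energy identity, and so vanishes by unique continuation.

Second, if $u\in H^1(S_j)$, $\Delta u\in L^2(S_j)$ and $\pa_\nu u\in L^2(\pa S_j)$, then $u|_{\pa S_j}\in H^1(\pa S_j)$. This is a theorem of Ne\v cas; see \cite[Theorem 4.24]{Mc}.

Third, the solution on $\Omega$ belongs to $H^2(\Omega)$ if its impedance data are smooth and vanish near the corners. To see this, put
\begin{equation}\label{eq:phi}
\phi=\tfrac13x^3-\tfrac12x^2-x+y(1-y),\qquad\text{so that }\ \pa_\nu\phi=-1\text{ on }\bO,\quad \pa_x\phi=-1\text{ on }A.
\end{equation}
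Multiplication by $e^{-ik\phi}$ turns impedance data into Neumann data. After subtracting a smooth function with those Neumann data, $H^2$ regularity follows by even reflection.

The main estimate of the paper concerns the quantities
\[
T(v)=k\norm{v}_A+\norm{\pa_xv}_A,\qquad N_\mu(v)=k\norm{v}+\mu^{-1}\norm{Pv}+\mu^{-1/2}\norm{\pa_\nu v+ikv}_{\bO}.
\]

\begin{prop}\label{prop:trace}
Let $V$ satisfy Assumption \ref{as:reg}, let $v\in H^2(\Omega)$, and set $\mu_0=k^{\frac{2-s}{2+s}}$. If $k\ge1$ and $\mu_0\le\mu\le k$, then
\[
T(v)\le C(k\mu)^{1/4}N_\mu(v).
\]
If $k\le1$, then $T(v)\le CN_1(v)$. The constant depends only on $s$, $c_0$ and $\norm{V}_{\Cs^s}$.
\end{prop}

Next we describe the transmission problem. Consider functions $u$ on $\Omega\setminus A$ whose restrictions $u_j$ to $S_j$ satisfy $u_j\in H^1(S_j)$, $\Delta u_j\in L^2(S_j)$ and $\pa_\nu u_j\in L^2(\pa S_j)$. For such $u$ we compute $Pu$ on each square separately, we put $T(u)=T(u_2)$, and we write $[u]=(u_2-u_1)|_A$. For $z\in H^2(\Omega)$, Green's formula on the two squares gives
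\begin{equation}\label{eq:green0}
\int_\Omega(u\Delta z-z\Delta u)=\int_{\bO}(u\pa_\nu z-z\pa_\nu u)+\int_A\big(z[\pa_xu]-[u]\pa_xz\big).
\end{equation}
We say that $u$ \emph{has jump} $g$ if
\[
\pa_\nu u+iku=0\ \text{ on }\bO,\qquad [u]=\frac{g}{2ik},\qquad [\pa_xu]=-\frac g2.
\]
In that case \eqref{eq:green0} becomes
\begin{equation}\label{eq:green}
\int_\Omega(uPz-zPu)=\int_{\bO}u\,(\pa_\nu z+ikz)-\frac1{2ik}\int_Ag\,(\pa_xz+ikz).
\end{equation}

\begin{lem}\label{lem:lift}
For each $k>0$ and $g\in H^1(A)$ there is a function $u^*$ with jump $g$ such that
\[
T(u^*)+(1+k)^{1/2}\big(k\norm{u^*}+\norm{\nabla u^*}\big)+(1+k)^{-1/2}\norm{Pu^*}\le C\norm{g}_{1,k}.
\]
\end{lem}

\begin{lem}\label{lem:K}
Under Assumptions \ref{as:reg} and \ref{as:nt}, $K$ is bounded uniformly in $k>0$, in terms of $c_1$, $\x_0$ and $\norm{V}_{L^\infty}$.
\end{lem}

Lemma \ref{lem:K} is the usual Rellich estimate; compare \cite[Proposition 8.1.4]{Me}, \cite{GPS} and \cite[Proposition 2.1]{BCM}. We include its proof in Section \ref{sec:mult} to cover small $k$ and rough $V$.

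\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: bijectivity.} Given $f\in L^2(A)$, let $u_2$ solve \eqref{eq:local} with data $f$ on $A$, and let $u_1$ solve it with data $-R_2f$ on $A$, taking $h_1=h_2=0$. On $A$ we then have
\begin{equation}\label{eq:four}
\begin{aligned}
-\pa_xu_2+iku_2&=f,&\qquad \pa_xu_2+iku_2&=-R_2f,\\
\pa_xu_1-iku_1&=-R_1R_2f,&\qquad \pa_xu_1+iku_1&=-R_2f.
\end{aligned}
\end{equation}
Thus $Pu=0$ and $u$ has jump $g=(I-R_1R_2)f$. Since $g=2ik[u]$, Ne\v cas' theorem gives $g\in H^1(A)$. If $g=0$, then $u$ solves the homogeneous impedance problem on $\Omega$, so $u=0$ and $f=0$.

Conversely, given $g\in H^1(A)$, let $u=u^*-GPu^*$. Then $Pu=0$ and $u$ has jump $g$. Define $f$ by the first equation in \eqref{eq:four}. The other three equations follow from Definition \ref{def:R} and $[\pa_xu]+ik[u]=0$, and hence $(I-R_1R_2)f=g$. This proves bijectivity, and shows that
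\[
\norm{Wg}_A\le T(u).
\]

\emph{Step 2: the bound for $W$.} If $k\le1$, then $N_1(GPu^*)\le K\norm{Pu^*}$, so Proposition \ref{prop:trace} and Lemma \ref{lem:lift} give \eqref{eq:W}.

Let $k\ge1$. For $\mu_0\le\mu\le k$, let $G_\mu$ be the inverse of $P-ik\mu$ with zero impedance data. The imaginary part of the energy identity gives $\norm{G_\mu\Phi}\le(k\mu)^{-1}\norm{\Phi}$, and therefore $N_\mu(G_\mu\Phi)\le3\mu^{-1}\norm{\Phi}$. The function
\[
u^\mu=u^*-G_\mu(P-ik\mu)u^*
\]
has jump $g$ and satisfies $Pu^\mu=ik\mu u^\mu$. By \eqref{eq:green} with $z=G_\mu\Phi$, and by Proposition \ref{prop:trace},
\[
k\Big|\int_\Omega u^\mu\Phi\Big|\le\tfrac12\norm{g}_A\,T(G_\mu\Phi)\le C(k\mu)^{1/4}\mu^{-1}\norm{g}_A\norm{\Phi}.
\]
Since $\Phi\in L^2(\Omega)$ is arbitrary,
\begin{equation}\label{eq:umu}
k\norm{u^\mu}\le C(k\mu)^{1/4}\mu^{-1}\norm{g}_A.
\end{equation}
Put $\mu_j=2^j\mu_0$, let $J$ be the largest index with $\mu_J\le k$, and write
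\[
u=(u-u^{\mu_0})+\sum_{j=0}^{J-1}(u^{\mu_j}-u^{\mu_{j+1}})+(u^{\mu_J}-u^*)+u^*.
\]
Each difference lies in $H^2(\Omega)$ and has zero impedance data, so Proposition \ref{prop:trace} applies to it.

The first difference equals $-ik\mu_0Gu^{\mu_0}$. Hence $N_{\mu_0}(u-u^{\mu_0})\le Kk\mu_0\norm{u^{\mu_0}}$, and \eqref{eq:umu} gives
\[
T(u-u^{\mu_0})\le CK(k\mu_0)^{1/2}\norm{g}_A.
\]
For the terms of the sum, $N_{\mu_j}(u^{\mu_j}-u^{\mu_{j+1}})\le3k(\norm{u^{\mu_j}}+\norm{u^{\mu_{j+1}}})$, and so
\[
\sum_{j=0}^{J-1}T(u^{\mu_j}-u^{\mu_{j+1}})\le C\sum_{j\ge0}(k/\mu_j)^{1/2}\norm{g}_A\le Ck^{1/2}\norm{g}_A.
\]
Finally, $k/2<\mu_J\le k$. By \eqref{eq:umu} and Lemma \ref{lem:lift} we have $N_{\mu_J}(u^{\mu_J}-u^*)\le Ck^{-1/2}\norm{g}_{1,k}$, so
\[
T(u^{\mu_J}-u^*)+T(u^*)\le C\norm{g}_{1,k}.
\]
Since $(k\mu_0)^{1/2}=k^{2/(2+s)}\ge k^{1/2}$, these bounds add up to \eqref{eq:W}.

\emph{Step 3: the bound for $M$.} In \eqref{eq:local} we have $R_jf+Q_jh_j=f-2iku_j|_A$. By Ne\v cas' theorem, $Q_j$ maps into $H^1(A)$ and $R_j$ preserves $H^1(A)$. Thus $M$ is defined on $L^2(\bO)$, and for fixed $k$ it is bounded by the closed graph theorem. By density, we may assume that $h$ is the impedance data of some $z\in H^2(\Omega)$ with $Pz=0$.

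For any such $z$, the traces $f_1=(\pa_xz+ikz)|_A$ and $f_2=(-\pa_xz+ikz)|_A$ satisfy $R_1f_1+Q_1h_1=-f_2$ and $R_2f_2+Q_2h_2=-f_1$. Eliminating $f_1$ gives
\begin{equation}\label{eq:Mz}
Mh=(-\pa_xz+ikz)|_A.
\end{equation}
For $v=G\Phi$, the energy identity gives $k^2\norm{v}^2_{\bO}\le k\norm{\Phi}\norm{v}\le K\norm{\Phi}^2$, and Green's formula gives $\int_\Omega z\Phi=-\int_{\bO}hv$. Hence $k\norm{z}\le K^{1/2}\norm{h}_{\bO}$, and $N_\mu(z)\le2K^{1/2}\norm{h}_{\bO}$ for all $\mu\ge1$. Proposition \ref{prop:trace}, with $\mu=\mu_0$ when $k\ge1$, now gives \eqref{eq:M}. The last assertion of the theorem is Lemma \ref{lem:K}.
\end{proof}

It remains in this section to construct $u^*$. The construction also gives a bound on normal derivatives that we need later.

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $e_0=1$ and $e_n=\sqrt2\cos(n\pi y)$ for $n\ge1$, and put $\omega_n=(n^2\pi^2+k^2)^{1/2}$. For $\psi=\sum\psi_ne_n\in H^1(A)$ define
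\[
E\psi(x,y)=\operatorname{sgn}(x)\sum_{n\ge0}\psi_n\,\frac{\cosh(\omega_n(1-|x|))}{\cosh\omega_n}\,e_n(y).
\]
Then $(\Delta-k^2)E\psi=0$ on each square, $\pa_\nu E\psi=0$ on $\bO$, $[E\psi]=2\psi$ and $[\pa_xE\psi]=0$. The quotient of hyperbolic cosines is at most $2e^{-\omega_n|x|}$, and its derivative is at most $2\omega_ne^{-\omega_n|x|}$ in modulus. Also $\sum\omega_n^2|\psi_n|^2\le k^2\norm{\psi}_{1,k}^2$. Hence, including the one-sided traces at $x=0$,
\begin{equation}\label{eq:E}
\norm{E\psi(x,\cdot)}_{L^2(0,1)}\le2e^{-k|x|}\norm{\psi}_A,\qquad \norm{\nabla E\psi(x,\cdot)}_{L^2(0,1)}\le Cke^{-k|x|}\norm{\psi}_{1,k}.
\end{equation}
Set
\[
u^*=\frac{e^{ik\phi}}{4ik}\,E\big(e^{-ik\phi(0,\cdot)}g\big).
\]
By \eqref{eq:phi}, $u^*$ has zero impedance data on $\bO$, $[u^*]=g/(2ik)$, and $[\pa_xu^*]=-ik[u^*]$. So $u^*$ has jump $g$. By \eqref{eq:E} and the product rule, the $L^2(0,1)$ norms in $y$ of $ku^*$, $\nabla u^*$ and $(1+k)^{-1}Pu^*$ are at most $Ce^{-k|x|}\norm{g}_{1,k}$. Letting $x\downarrow0$ bounds $T(u^*)$, and integrating in $x$ gives the other bounds.
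\end{proof}

\begin{lem}\label{lem:neu}
There is an absolute constant $C$ such that, for all $k>0$ and $v\in H^2(\Omega)$,
\[
\norm{\pa_xv}_A\le C\norm{\pa_\nu v}_{\bO}+\int_{-1}^1e^{-k|x|}\,\norm{(\Delta-k^2)v(x,\cdot)}_{L^2(0,1)}\,dx.
\]
\end{lem}

\begin{proof}
On the horizontal sides, $|E\psi|\le2\sqrt2\sum|\psi_n|e^{-n\pi|x|}$. Hilbert's inequality gives
\[
\int_0^1\Big(\sum_n|\psi_n|e^{-n\pi x}\Big)^2dx\le\sum_{m,n}\frac{|\psi_m||\psi_n|}{1+m+n}\le\pi\norm{\psi}_A^2.
\]
Together with \eqref{eq:E}, this shows $\norm{E\psi}_{\bO}\le C\norm{\psi}_A$. By \eqref{eq:green0},
\[
2\int_A\psi\,\pa_xv=\int_{\bO}E\psi\,\pa_\nu v-\int_\Omega E\psi\,(\Delta-k^2)v.
\]
Apply the first bound in \eqref{eq:E}, and take the supremum over $\psi\in H^1(A)$ with $\norm{\psi}_A=1$.
\end{proof}

\section{The trace estimate up to the impedance boundary}\label{sec:trace}

Fix $v\in H^2(\Omega)$, and write $F=Pv$, $h=\pa_\nu v+ikv$ and $e(v)=|\nabla v|^2+k^2|v|^2$. The imaginary and real parts of the energy identity give
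\begin{equation}\label{eq:energy}
k^2\norm{v}_{\bO}^2\le2k\norm{F}\norm{v}+\norm{h}_{\bO}^2,\qquad
\norm{\nabla v}^2\le Ck^2\norm{v}^2+\norm{F}\norm{v}+\norm{h}_{\bO}\norm{v}_{\bO}.
\end{equation}
For $k\le1$ these imply $k\norm{v}_{H^1(\Omega)}+\norm{\pa_\nu v}_{\bO}\le CN_1(v)$. In that case Proposition \ref{prop:trace} follows from the trace theorem and Lemma \ref{lem:neu}.

Now let $k\ge1$ and $\mu_0\le\mu\le k$, so that $\mu\ge1$, and write $N=N_\mu(v)$. By \eqref{eq:energy},
\begin{equation}\label{eq:basic}
\int_\Omega e(v)\le CN^2,\qquad k^2\norm{v}_{\bO}^2+\norm{\pa_\nu v}_{\bO}^2\le C\mu N^2.
\end{equation}

We next smooth the potential. Extend $V$ to a function in $\Cs^s(\R^2)$ with controlled norm. We may assume that the extension is at least $c_0/2$, after composing it with a smooth function that is the identity on $[c_0,\infty)$. Let $V^\sharp$ be its convolution with an even, non-negative, compactly supported mollifier of width $\epsilon=(k\mu)^{-1/2}$. Then $c_0/2\le V^\sharp\le C$, and
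\[
|V-V^\sharp|\le C\epsilon^s,\qquad |\nabla V^\sharp|\le C(1+\epsilon^{s-1}),\qquad |\pa^\alpha V^\sharp|\le C_\alpha\epsilon^{s-|\alpha|}\quad(|\alpha|\ge2).
\]
The condition $\mu\ge\mu_0$ says exactly that $k^2\epsilon^s\le\epsilon^{-2}=k\mu$, and $\mu\le k$ says that $\epsilon\ge1/k$. Therefore, with $F^\sharp=(\Delta+k^2V^\sharp)v$,
\begin{equation}\label{eq:sharp}
\norm{F^\sharp}\le C\mu N,\qquad |\nabla V^\sharp|\le C\mu,\qquad k^2|\pa^\alpha V^\sharp|\le C_\alpha\epsilon^{-2-|\alpha|}\quad(|\alpha|\ge2).
\end{equation}

Proposition \ref{prop:trace} is a consequence of two estimates. The first is a restriction estimate on the whole plane. It requires no quantitative bound on the potential or its gradient.

\begin{prop}\label{prop:plane}
Let $U\in C^\infty(\R^2)$ be real and bounded, with bounded derivatives. Suppose that $\ell>0$ and $|\pa^\alpha U|\le\Lambda_\alpha\ell^{-2-|\alpha|}$ for all $|\alpha|\ge2$. Then for all $w\in H^2(\R^2)$ and $a\in\R$,
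\[
\norm{w(a,\cdot)}_{L^2(\R)}^2\le C\ell^{-1}\Big(\norm{w}_{L^2(\R^2)}^2+\ell^4\norm{(\Delta+U)w}_{L^2(\R^2)}^2\Big),
\]
where $C$ depends only on the constants $\Lambda_\alpha$.
\end{prop}

The second says that the energy does not concentrate at a point, even at a boundary point.

\begin{prop}\label{prop:ball}
For every $\p\in\overline\Omega$ and $r\ge1/k$,
\[
\int_{\Omega\cap B(\p,r)}e(v)\le C\,r\mu\,N^2.
\]
\end{prop}

These are proved in Appendix \ref{app} and Section \ref{sec:mult}, respectively.

\subsection{Proof of Proposition \ref{prop:trace}}

We first show that
\begin{equation}\label{eq:lines}
k^2\int_0^1|v(a,y)|^2\,dy\le C(k\mu)^{1/2}N^2\qquad\text{for all }|a|\le\tfrac12.
\end{equation}
Let $1/k\le r\le1/\mu$, and let $\chi\in C_c^\infty(\Omega)$ satisfy $|\pa^\alpha\chi|\le Cr^{-|\alpha|}$ for $|\alpha|\le2$. Since $\ell=(r/k)^{1/2}$ is at most $\epsilon$, the last bound in \eqref{eq:sharp} allows us to apply Proposition \ref{prop:plane} with $U=k^2V^\sharp$ and $w=\chi v$. We have
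\[
(\Delta+U)w=\chi F^\sharp+2\nabla\chi\cdot\nabla v+v\Delta\chi,\qquad k^2\ell^4=r^2,\qquad r^{-1}\le k,
\]
and so
\begin{equation}\label{eq:cut}
k^2\int_0^1|\chi v(a,y)|^2\,dy\le C\Big(\frac kr\Big)^{1/2}\Big(\int_{\operatorname{supp}\chi}e(v)+r^2\mu^2N^2\Big).
\end{equation}

First take $r=1/\mu$ and $\chi=1$ on $\{a\}\times[r/4,1-r/4]$. By \eqref{eq:basic}, this segment contributes at most $C(k\mu)^{1/2}N^2$ to \eqref{eq:lines}.

Next let $\p=(a,0)$, and let $r=2^{-j}/\mu$, where $j\ge0$ and $r\ge1/k$. Take $\chi$ supported in $\Omega\cap B(\p,r)$ and equal to $1$ on $\{a\}\times[r/8,r/4]$. By \eqref{eq:cut} and Proposition \ref{prop:ball}, this segment contributes at most
\[
C(k/r)^{1/2}\,r\mu\,N^2=C\,2^{-j/2}(k\mu)^{1/2}N^2,
\]
which is summable in $j$.

The part still uncovered near $\p$ lies in $0<y<1/(4k)$. The one-dimensional trace inequality on the interval $|x-a|<1/(2k)$, followed by Proposition \ref{prop:ball}, bounds its contribution by
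\[
Ck\int_{\Omega\cap B(\p,1/k)}e(v)\le C\mu N^2\le C(k\mu)^{1/2}N^2.
\]
The endpoint $(a,1)$ is treated in the same way, and \eqref{eq:lines} follows.

The case $a=0$ of \eqref{eq:lines} is the required bound on $k\norm{v}_A$. For the normal derivative, we apply Lemma \ref{lem:neu} with $(\Delta-k^2)v=F-k^2(1+V)v$ and get
\[
\norm{\pa_xv}_A\le C\norm{\pa_\nu v}_{\bO}+k^{-1/2}\norm{F}+Ck\sup_{|a|\le1/2}\norm{v(a,\cdot)}_{L^2(0,1)}+Ck^2e^{-k/2}\norm{v}.
\]
By \eqref{eq:basic}, \eqref{eq:lines} and $1\le\mu\le k$, each term is at most $C(k\mu)^{1/4}N$. \qed

\subsection{Proofs of Proposition \ref{prop:ball} and Lemma \ref{lem:K}}\label{sec:mult}

Let $Z$ be a real Lipschitz vector field, $\theta$ a real Lipschitz function, and $\widetilde V\in C(\overline\Omega)\cap W^{1,1}(\Omega)$ a real potential. Put
\[
Xv=Z\cdot\nabla v+\theta v,\qquad L=|\nabla v|^2-k^2\widetilde V|v|^2.
\]
Multiplying $(\Delta+k^2\widetilde V)v$ by $\overline{Xv}$ and integrating by parts gives the Rellich--Morawetz identity
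\begin{multline}\label{eq:mult}
\Re\int_\Omega\Big((DZ\,\nabla v)\cdot\nabla\bar v+\big(\theta-\tfrac12\operatorname{div}Z\big)L+\tfrac12k^2(Z\cdot\nabla\widetilde V)|v|^2+\bar v\,\nabla\theta\cdot\nabla v\Big)\\
+\frac12\int_{\bO}(Z\cdot\nu)L=\Re\int_{\bO}\pa_\nu v\,\overline{Xv}-\Re\int_\Omega\big((\Delta+k^2\widetilde V)v\big)\overline{Xv}.
\end{multline}
It holds for smooth $v$, and hence for $v\in H^2(\Omega)$ by density. Take $Z=\x-\x_0$ with $\x_0\in\Omega$, and $\theta=0$. Then $Z\cdot\nu\ge d:=\operatorname{dist}(\x_0,\bO)$, and Young's inequality gives
\begin{multline}\label{eq:rellich}
k^2\int_\Omega\big(2\widetilde V+(\x-\x_0)\cdot\nabla\widetilde V\big)|v|^2+\frac d2\norm{\nabla v}_{\bO}^2\\
\le C\Big(k^2\norm{v}_{\bO}^2+\norm{\pa_\nu v}_{\bO}^2+\norm{(\Delta+k^2\widetilde V)v}\,\norm{\nabla v}\Big),
\end{multline}
where $C$ depends only on $d$ and $\norm{\widetilde V}_{L^\infty}$.

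\begin{proof}[Proof of Proposition \ref{prop:ball}]
Apply \eqref{eq:rellich} with $\widetilde V=V^\sharp$ and $\x_0=(0,\frac12)$. By \eqref{eq:basic} and \eqref{eq:sharp}, its first term and its right side are $O(\mu N^2)$. Hence
\begin{equation}\label{eq:bdry}
\int_{\bO}e(v)\le C\mu N^2.
\end{equation}
We now use a bounded multiplier of the kind introduced by Perthame and Vega \cite{PV}. With $\rho=|\x-\p|$, let
\[
Z=\frac{\x-\p}{r+\rho},\qquad \theta=\frac1{2(r+\rho)},\qquad m=\frac r{(r+\rho)^2}.
\]
The matrix $DZ$ is symmetric, with eigenvalues $m$ and $2\theta\ge m$. Thus $\theta-\frac12\operatorname{div}Z=-\frac12m$. For $\widetilde V=V^\sharp$, the first two terms in the interior integral in \eqref{eq:mult} therefore add up to at least
\[
\tfrac12m\big(|\nabla v|^2+k^2V^\sharp|v|^2\big)\ge c\,m\,e(v),\qquad c=\tfrac12\min(1,c_0/2).
\]
Since $|\nabla\theta|=m/(2r)$, the fourth term is at most $m\,e(v)/(4kr)$ in modulus. It can be absorbed if $r\ge1/(ck)$. As $|Z|\le1$ and $\theta\le k$, all remaining terms in \eqref{eq:mult} are $O(\mu N^2)$, by \eqref{eq:basic}, \eqref{eq:sharp} and \eqref{eq:bdry}. Hence $\int_\Omega m\,e(v)\le C\mu N^2$.

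We have $m\ge1/(4r)$ on $B(\p,r)$, so the proposition follows for $r\ge1/(ck)$. For $1/k\le r<1/(ck)$, enlarge the ball to radius $1/(ck)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $k>0$ and $v=GF$, so that $h=0$. By \eqref{eq:energy} and Poincar\'e's inequality,
\[
\norm{v}^2\le C\big(\norm{\nabla v}^2+\norm{v}_{\bO}^2\big)\le Ck^2\norm{v}^2+C(1+k^{-1})\norm{F}\norm{v}.
\]
This gives $k\norm{v}\le C\norm{F}$ for $k$ below some $k_0>0$. For $k\ge k_0$, \eqref{eq:energy} gives $\norm{\nabla v}\le C(k\norm{v}+\norm{F})$. Then \eqref{eq:rellich} with $\widetilde V=V$, together with Assumption \ref{as:nt} and \eqref{eq:energy}, gives
\[
c_1k^2\norm{v}^2\le C\big(k\norm{F}\norm{v}+\norm{F}^2\big).
\]
Again $k\norm{v}\le C\norm{F}$.
\end{proof}

\section{Estimates in the presence of obstacles}\label{sec:obs}

Let $\mathcal O\subset S_1\cup S_2$ be a finite union of disjoint closed Lipschitz domains such that each $S_j\setminus\mathcal O$ is connected. Define $R_j$, $Q_j$, $W$, $M$ and $K$ as before, on $S_j\setminus\mathcal O$ and $\Omega\setminus\mathcal O$, with Dirichlet conditions on $\pa\mathcal O$. Merges of this kind occur in multiple scattering \cite{PTB}. For a convex obstacle, \cite[Section 4]{BCM} gives lower bounds on $I\pm R_j$ whose dependence on $k$ is not specified.

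\begin{thm}\label{thm:obs}
Let $V$ satisfy Assumption \ref{as:reg}, and let $k\ge1$. In the presence of $\mathcal O$, the operator $I-R_1R_2:L^2(A)\to H^1(A)$ is a bijection, and \eqref{eq:W} and \eqref{eq:M} hold with a constant that also depends on $\mathcal O$. In particular, $\norm{W}\le CKk^{1/2}$ when $V\equiv1$.
\end{thm}

\begin{proof}
Because of the Dirichlet condition, $\pa\mathcal O$ contributes nothing to the energy identities or to \eqref{eq:green}. Choose $\chi\in C^\infty(\overline\Omega)$ that vanishes near $\mathcal O$ and equals $1$ near $\pa S_1\cup\pa S_2$.

Let $v\in H^1(\Omega\setminus\mathcal O)$ vanish on $\pa\mathcal O$, with $\Delta v\in L^2$ and $\chi v\in H^2(\Omega)$. For $\mu_0\le\mu\le k$, \eqref{eq:energy} still gives $\norm{\nabla v}\le CN_\mu(v)$. Since
\[
P(\chi v)=\chi Pv+2\nabla\chi\cdot\nabla v+v\Delta\chi,
\]
we get $N_\mu(\chi v)\le CN_\mu(v)$. Also $T(\chi v)=T(v)$, so Proposition \ref{prop:trace} holds for $v$. The same product formula shows that $\chi u^*$ has the properties in Lemma \ref{lem:lift}. The three standard facts of Section \ref{sec:red} persist, the last two after multiplication by $\chi$. With these substitutions, the proof of Theorem \ref{thm:main} applies unchanged.
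\end{proof}

\section{Examples and remarks}\label{sec:ex}

\subsection{Waves guided along the interface}

A single solution that concentrates along $A$ gives lower bounds for both $M$ and $W$.

\begin{lem}\label{lem:lower}
Let $z\in H^2(\Omega)$ be a non-zero solution of $Pz=0$ with $\pa_xz=0$ on $A$ and $\norm{\pa_yz}_A\le2k\norm{z}_A$. Let $h=\pa_\nu z+ikz$ and $\Gamma=k\norm{z}_A/\norm{h}_{\bO}$. Then $\norm{M}\ge\Gamma$ and $\norm{W}\ge\Gamma^2/6$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:Mz}. For the second, let $g=-ik\bar z|_A$, so that $\norm{g}_{1,k}\le3\norm{g}_A$. Let $f=Wg$, and let $u$ be the solution in \eqref{eq:four}.

Since $V$ is real, $\pa_\nu u_j+iku_j$ and $\pa_\nu u_j-iku_j$ have the same norm in $L^2(\pa S_j)$. Adding these identities for $j=1,2$ and using $R_1R_2f=f-g$, we find
\[
4k^2\norm{u}_{\bO}^2=\norm{f}_A^2-\norm{f-g}_A^2\le2\norm{f}_A\norm{g}_A.
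\]
On the other hand, \eqref{eq:green} gives $\norm{g}_A^2=2ik\int_{\bO}uh$. Hence $\norm{g}_A^4\le2\norm{f}_A\norm{g}_A\norm{h}_{\bO}^2$, which says that $\norm{f}_A\ge\frac12\Gamma^2\norm{g}_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $V=2-\frac12|x|^s$. Then $V\in\Cs^s\cap W^{1,1}$, $V\ge\frac32$ and $2V+x\pa_xV\ge2$. Both assumptions therefore hold, with $\x_0=(0,\frac12)$.

Put $\ell=k^{-2/(2+s)}$, so that $k^2\ell^s=\ell^{-2}$, and suppose that $k^{2s/(2+s)}\ge2$. Let $\varphi>0$ be the $L^2$-normalized ground state of
\[
-\varphi''+\tfrac12k^2|x|^s\varphi=\lambda\varphi\ \text{ on }(-1,1),\qquad\varphi'(\pm1)=0.
\]
It is even. The trial function $(1-|x|/\ell)_+$ gives $0\le\lambda\le4\ell^{-2}\le2k^2$. On $[0,1]$, $\varphi''$ changes sign at most once, from negative to positive, and $\varphi'(0)=\varphi'(1)=0$. So $\varphi$ is non-increasing there, and in particular $\varphi(1)^2\le\frac12$. With $b=16^{1/s}$ we have
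\[
\int_{b\ell<|x|<1}\varphi^2\le\frac{2\lambda}{k^2b^s\ell^s}\le\frac12,\qquad\text{and hence}\qquad\varphi(0)^2\ge\frac1{4b\ell}.
\]
The function $z=\varphi(x)e^{iy\sqrt{2k^2-\lambda}}$ satisfies the hypotheses of Lemma \ref{lem:lower}, and $\norm{h}_{\bO}\le Ck$ with an absolute constant. Thus $\Gamma^2\ge c\,b^{-1}k^{2/(2+s)}$. This proves the lower bounds, with constants that are uniform for $1\le s\le2$.

Now let $V\equiv1$ and $k\ge4$. Fix an even, non-negative $\chi\in C_c^\infty(-1,1)$ with integral $1$, and set
\[
z(x,y)=\int\chi(t)\,e^{i\sqrt k\,tx+iy\sqrt{k^2-kt^2}}\,dt.
\]
Then $Pz=0$, $z$ is even in $x$, and $|\pa_yz|\le k$. Since $0\le k-\sqrt{k^2-kt^2}\le1$ for $|t|\le1$, we have $|z|\ge\cos1>\frac12$ on $A$. So Lemma \ref{lem:lower} applies.

By Plancherel's theorem in $x$, the horizontal sides contribute $O(k^{3/2})$ to $\norm{h}_{\bO}^2$. On the vertical sides $|\pa_xz|\le\sqrt k$. There one integration by parts in $t$ gives $|z|\le Ck^{-1/2}$, because the $t$-derivative of $\sqrt{k^2-kt^2}$ is bounded uniformly in $k$. Hence $\norm{h}^2_{\bO}\le Ck^{3/2}$ and $\Gamma^2\ge ck^{1/2}$.
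\end{proof}

\subsection{The operator $I+R_j$}

The power $3(1+\delta)$ in \cite{BCM} comes from their lower bound for $I+R_j$. On the square, our theorems give the sharp form of that bound as well.

\begin{cor}
Let $V\in C^1(\overline{S_1})$ satisfy $2V+\x\cdot\nabla V\ge c>0$. Then there is $c'>0$ such that, for all $k>0$ and $f\in L^2(A)$,
\[
\norm{(I+R_1)f}_A\ge c'(1+k)^{-2/3}\norm{f}_A.
\]
For the affine potential $V=2+\frac12x$, the power $\frac23$ cannot be lowered.
\end{cor}

\begin{proof}
By \cite[Lemma 2.1 and Proposition 2.2]{BCM}, under this hypothesis $\norm{(I-R_1)f}_{1,k}$ is comparable to $\norm{f}_A$, uniformly in $k>0$. Extend $V$ evenly in $x$. The extension satisfies Assumptions \ref{as:reg} and \ref{as:nt} with $s=1$, and $R_2=R_1$. Since $I-R_1^2=(I-R_1)(I+R_1)$, the supremum of $\norm{f}_A/\norm{(I+R_1)f}_A$ is comparable to $\norm{W}$. Now apply Theorems \ref{thm:main} and \ref{thm:sharp} with $s=1$, noting that the even extension of $2+\frac12x$ is $2-\frac12|x|$.
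\end{proof}

Thus $(I+R_1)^{-1}$ can grow like $k^{2/3}$ for a smooth non-trapping potential on $\Omega$, while $W$ grows at most like $k^{1/2}$. Estimating $W$ through the norm of $(I+R_j)^{-1}$ therefore cannot give the sharp power for all smooth potentials.

\appendix

\section{The restriction estimate on the plane}\label{app}

We prove Proposition \ref{prop:plane}. It is a variant of the $C^{1,1}$ restriction estimate in \cite{Bl}, and it rests on short-time dispersion for Schr\"odinger operators whose potentials have bounded derivatives of order two and higher \cite{Fu}. The wave packet method is standard, see for example \cite{KT}. We give the details because we need constants that do not depend on $U$ and $\nabla U$.

By scaling we may assume $\ell=1$. In this appendix, $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. Let
\[
Y=-\tfrac12U,\qquad H=-\tfrac12\Delta+Y,\qquad \norm{f}_*=\int_\R\norm{f(x,\cdot)}_{L^2(\R)}\,dx.
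\]

\begin{lem}\label{lem:disp}
There are $t_0\in(0,1]$ and $C$, depending only on the $\Lambda_\alpha$, such that for all Schwartz functions $f$,
\[
|\langle e^{-itH}f,f\rangle|\le C|t|^{-1/2}\norm{f}_*^2,\qquad0<|t|\le t_0.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
For a bounded function $m$ on $[0,t_0]$, Lemma \ref{lem:disp} gives
\[
\Big\lVert\int_0^{t_0}m(t)e^{itH}f\,dt\Big\rVert^2\le C\norm{m}_{L^\infty}^2\norm{f}_*^2\int_0^{t_0}\!\!\int_0^{t_0}\frac{dt\,dt'}{|t-t'|^{1/2}}\le C\norm{m}_{L^\infty}^2\norm{f}_*^2.
\]
For $w\in H^2(\R^2)$, an integration by parts in $t$ shows that
\[
w=\frac1{t_0}\int_0^{t_0}e^{-itH}w\,dt+i\int_0^{t_0}\Big(1-\frac t{t_0}\Big)e^{-itH}Hw\,dt.
\]
Hence $|\langle w,f\rangle|\le C(\norm{w}+\norm{Hw})\norm{f}_*$. Take $f=f_1(x)f_2(y)$, let $f_1$ run through an approximate identity at $a$, and then take the supremum over $f_2$ of unit $L^2$ norm.
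\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disp}]
It suffices to treat $t>0$. The dilation $\x\mapsto\sqrt t\,\x$ reduces the claim to the case $t=1$, with $Y$ replaced by $tY(\sqrt t\,\cdot)$. This multiplies the bound on $\pa^\alpha Y$ by $t^{1+|\alpha|/2}\le1$. Choosing $t_0$ small, we may therefore assume that $t=1$ and that the Hessian of $Y$ has norm at most $\frac14$.

For $\zeta=(q,p)\in\R^4$, let $(q(t),p(t))$ solve $\dot q=p$, $\dot p=-\nabla Y(q)$ with initial value $\zeta$, and put $\Psi(\zeta)=(q(1),p(1))$. The variational equation shows that $\Psi$ and $\Psi^{-1}$ are Lipschitz with an absolute constant, and that
\begin{equation}\label{eq:twist}
\pm\frac{\pa q_1(\pm1)}{\pa p_1}\ge\frac12.
\end{equation}

Let $\gamma_\zeta(\x)=\pi^{-1/2}e^{ip\cdot(\x-q)-|\x-q|^2/2}$, and write
\[
e^{-itH}\gamma_\zeta=e^{i\sigma(t)+ip(t)\cdot(\x-q(t))}\,\psi(t,\x-q(t)),\qquad\dot\sigma=\tfrac12|p|^2-Y(q),\quad\sigma(0)=0.
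\]
A direct computation gives $\psi(0)=\gamma_0$ and
\[
i\pa_t\psi=\big(-\tfrac12\Delta+Y_t\big)\psi,\qquad Y_t(\x)=Y(q(t)+\x)-Y(q(t))-\x\cdot\nabla Y(q(t)).
\]
Here $|\nabla Y_t|\le|\x|$, and $|\pa^\alpha Y_t|\le\Lambda_\alpha$ for $|\alpha|\ge2$. So the commutator of $\x^\alpha\pa^\beta$ with $-\frac12\Delta+Y_t$ is a sum of operators $\x^{\alpha'}\pa^{\beta'}$ with uniformly bounded coefficients and $|\alpha'|+|\beta'|\le|\alpha|+|\beta|$. Gronwall's inequality, applied to $\sum_{|\alpha|+|\beta|\le n}\norm{\x^\alpha\pa^\beta\psi}^2$, bounds every Schwartz seminorm of $\psi(1)$ in terms of the $\Lambda_\alpha$, uniformly in $\zeta$. Consequently
\begin{equation}\label{eq:packet}
|\langle e^{-iH}\gamma_\zeta,\gamma_{\zeta'}\rangle|\le C\big(1+|\zeta'-\Psi(\zeta)|\big)^{-6}.
\end{equation}

Write $\eta=(q_2,p_2)$, and let $\widetilde\gamma_\eta(y)=\pi^{-1/4}e^{ip_2(y-q_2)-(y-q_2)^2/2}$. Then
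\[
|\langle f,\gamma_\zeta\rangle|\le B(q_1,\eta):=\int e^{-(x-q_1)^2/2}\,\Big|\int f(x,y)\,\overline{\widetilde\gamma_\eta(y)}\,dy\Big|\,dx,
\]
and $B$ does not depend on $p_1$. The inequalities of Minkowski and Plancherel give
\begin{equation}\label{eq:B}
\int\norm{B(q_1,\cdot)}_{L^2(\R^2)}\,dq_1\le C\norm{f}_*.
\end{equation}
Insert the expansion $f=(2\pi)^{-2}\int\langle f,\gamma_\zeta\rangle\gamma_\zeta\,d\zeta$ in both arguments of $\langle e^{-iH}f,f\rangle$. By \eqref{eq:packet},
\[
|\langle e^{-iH}f,f\rangle|\le C\iint\Big(\iint\kappa_{q_1,q_1'}(\eta,\eta')\,B(q_1,\eta)B(q_1',\eta')\,d\eta\,d\eta'\Big)dq_1\,dq_1',
\]
where $\kappa_{q_1,q_1'}(\eta,\eta')=\iint(1+|\zeta'-\Psi(\zeta)|)^{-6}\,dp_1\,dp_1'$. Integrating first in $(p_1',\eta')$ and then using \eqref{eq:twist},
\[
\int\kappa_{q_1,q_1'}(\eta,\eta')\,d\eta'\le C\int\big(1+|q_1'-q_1(1)|\big)^{-3}\,dp_1\le C.
\]
Since $|\zeta'-\Psi(\zeta)|$ is comparable to $|\zeta-\Psi^{-1}(\zeta')|$, the same argument with the backward flow bounds the integral in $\eta$. By Schur's test, $\kappa_{q_1,q_1'}$ is the kernel of an operator on $L^2(\R^2)$ that is bounded uniformly in $q_1$ and $q_1'$. The lemma now follows from \eqref{eq:B}.
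\end{proof}

\end{document}
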